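\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\begin{center}
{\Large BRST Charge and Uniqueness of the Bosonic M5-Brane\\[2mm]
in a General Background}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The BRST charge of the bosonic M5-brane is obtained in closed form for an arbitrary background metric, 3-form and 6-form. It is polynomial, contains no inverse of the induced metric, and is nilpotent without imposing the Gauss law or a gauge condition. The same formula applies to the nonpolynomial chiral 2-form theories on their domains of definition. We then classify the local Hamiltonian constraints of weight two that are first class, have a Lorentzian kinetic term and remain smooth on singular configurations. No target space symmetry is assumed, and any finite number of spatial derivatives is allowed. Up to a combination of spatial diffeomorphism constraints, every solution is the M5-brane constraint in such a background. Its tension is a function that can be rescaled to $\pm1$ wherever it does not vanish. Thus the constraint algebra selects the bosonic background fields of M theory, and excludes every nonminimal or higher derivative coupling that is smooth on singular configurations.
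\end{abstract}

\section{Introduction}

The world volume of the M5-brane carries a chiral 2-form in addition to the embedding maps. Actions for this system were found in \cite{PST,APPS}, and its Hamiltonian form in a supergravity background was derived in \cite{BST}. These formulations use the inverse of the induced metric. They do not cover the singular configurations, at which that metric degenerates.

De Castro and Restuccia \cite{DR} showed that in a flat target the constraints can be made polynomial, so that singular configurations become admissible. They constructed a nilpotent BRST charge by adding higher order structure functions one at a time, on a phase space restricted by the Gauss law and a gauge condition. They also studied the Poincar\'e invariant ansatz $\frac12\Pi^2+gF(y,z)$, where $y,z$ are the two algebraic invariants of the field strength. Within this ansatz they singled out the M5-brane as the polynomial solution that needs no inverse metric.

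Later work developed two related subjects. The M5-brane constraint in a background was written as a quadratic form in world volume currents \cite{HK}, and these currents were related to exceptional generalized geometry \cite{Osten,Arv}. In those works the background fields are an input. The Lorentz invariant chiral 2-form theories were studied in Hamiltonian form in \cite{BLST,RT}, following \cite{PS}, and among them the M5-brane is characterized by the equality of its three dispersion relations \cite{Tri}. There one assumes Lorentz invariance and the absence of derivatives of the field strength.

Here we strengthen both results of \cite{DR}. We first give the BRST charge in closed form, in a general background, for polynomial and nonpolynomial theories alike. The phase space is not reduced, and the ghosts and ghosts for ghosts of the 2-form are included. The construction borrows two devices. One is the shift of the induced metric by a ghost bilinear, which appears in the membrane formulation of Fujikawa and Kubo \cite{FK,FO}; the membrane charge itself goes back to Henneaux \cite{Hen}. The other is conjugation by the exponential of a contraction with the diffeomorphism ghost \cite{BB}. The new point is that the closure condition of the chiral field is exactly what makes these two shifts produce a nilpotent charge.

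We then remove the ansatz from the uniqueness statement. The constraint may depend arbitrarily on the position in the target, contain arbitrary terms linear in the momenta, and involve derivatives of any order. Polynomiality, local Lorentz invariance, the absence of higher derivatives and the Wess--Zumino couplings all come out as conclusions. The question is the five brane analogue of the one answered for gravity in \cite{HKT}, and we use the familiar fact that two normal deformations commute to a tangential one \cite{Teit}. To our knowledge neither this classification nor the general charge has been given before. All statements are classical.

\section{Canonical structure of the five brane in a background}

Let $\Sigma$ be a closed oriented 5-manifold with coordinates $\sigma^\mu$, and let $\langle\,\cdot\,\rangle$ denote integration over it. The target has dimension $D\geq7$, the case of interest being $D=11$. The fields are the maps $X^a$, their momenta $\Pi_a$ and a 3-form $H$. We write
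\begin{equation}
e^a_\mu=\partial_\mu X^a,\qquad
l^{\mu\nu}=\tfrac16\epsilon^{\mu\nu\alpha\beta\gamma}H_{\alpha\beta\gamma},\qquad
\epsilon^{12345}=\epsilon_{12345}=1 .
\end{equation}
The nonvanishing brackets are
\begin{equation}\label{PB}
\{X^a(\sigma),\Pi_b(\sigma')\}=\delta^a_b\,\delta(\sigma-\sigma'),\qquad
\{l^{\alpha\beta}(\sigma),l^{\gamma\delta}(\sigma')\}
=\epsilon^{\mu\alpha\beta\gamma\delta}\partial_\mu\delta(\sigma-\sigma').
\end{equation}
The second one says that $\{H,F\}=df$ if $\delta F=\langle f\wedge\delta H\rangle$. On the master phase space $(B,P)$ of \cite{DR} it is realized by $l=(P+{}^\star dB)/\sqrt2$, which is $\sqrt2$ times the variable $l$ used there. The Gauss law is $dH=0$, or $\partial_\mu l^{\mu\nu}=0$, and $dH$ commutes with $X,\Pi,H$.

The spatial constraints are
\begin{equation}\label{phimu}
\phi_\mu=\Pi_ae^a_\mu+v_\mu(l),\qquad
v_\mu(l)=\tfrac18\epsilon_{\mu\alpha\beta\gamma\delta}l^{\alpha\beta}l^{\gamma\delta},
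\qquad l^{\mu\nu}v_\nu(l)\equiv0 .
\end{equation}
Since $\langle\xi^\mu v_\mu\rangle=\frac12\langle\iota_\xi H\wedge H\rangle$, they act on $H$ by $d\iota_\xi H$. They therefore generate Lie derivatives when $dH=0$.

We call a function $f(X,e,\Pi,l)$ ultralocal, and define its derivatives at fixed $X$ by
$\delta f=f^a\delta\Pi_a+f^\mu_a\delta e^a_\mu+\frac12f_{\alpha\beta}\delta l^{\alpha\beta}$.
The Appendix shows, without using the Gauss law, that
\begin{align}
\{\langle Nf\rangle,\langle Mf\rangle\}
&=\langle(N\partial_\mu M-\partial_\mu N\,M)\,J^\mu(f)\rangle,\label{ff}\\
J^\mu(f)&=f^af^\mu_a+\tfrac18\epsilon^{\mu\alpha\beta\gamma\delta}f_{\alpha\beta}f_{\gamma\delta}.\label{J}
\end{align}
If the right side of (\ref{ff}) vanishes for all $N,M$, then $J^\mu=0$, as one sees by taking $M=\sigma^\nu N$.

Let $C_3$ and $C_6$ be forms on the target. A Greek index on them denotes contraction with $e^a_\mu$, and we set $c^{\mu\nu}=\frac16\epsilon^{\mu\nu\alpha\beta\gamma}C_{\alpha\beta\gamma}$. The Wess--Zumino coupling of \cite{BST} is, up to conventions, the substitution $S:(\Pi,l)\mapsto(\pi,\lambda)$ given by
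\begin{equation}\label{S}
\lambda^{\mu\nu}=l^{\mu\nu}+c^{\mu\nu},\qquad
\pi_a=\Pi_a-\tfrac12C_{a\mu\nu}\bigl(l^{\mu\nu}+\tfrac12c^{\mu\nu}\bigr)
+\tfrac1{5!}\epsilon^{\mu_1\cdots\mu_5}C_{a\mu_1\cdots\mu_5}.
\end{equation}
It is not canonical in general, but the Appendix shows that
\begin{equation}\label{Sinv}
\phi_\mu\circ S=\phi_\mu,\qquad J^\mu(f\circ S)=J^\mu(f)\circ S .
\end{equation}

Let $G_{ab}(X)$ be a metric and $g_{\mu\nu}=G_{ab}e^a_\mu e^b_\nu$. Consider
\begin{equation}\label{phiW}
\phi=\tfrac12G^{ab}\pi_a\pi_b+W(X,g,\lambda),\qquad
K^{\mu\nu}=2\,\frac{\partial W}{\partial g_{\mu\nu}}=K^{\nu\mu},
\end{equation}
where $W$ is a scalar density of weight two. Equations (\ref{J}) and (\ref{Sinv}) give
\begin{equation}\label{JW}
J^\mu(\phi)=K^{\mu\nu}\phi_\nu+E^\mu,\qquad
E^\mu=\tfrac18\epsilon^{\mu\alpha\beta\gamma\delta}W_{\alpha\beta}W_{\gamma\delta}
-K^{\mu\nu}v_\nu(\lambda).
\end{equation}
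The algebra closes when $E^\mu\equiv0$. This is the condition analyzed in \cite{DR} for $W=F(y,z)\det g$.

For the polynomial potential
\begin{equation}\label{WTU}
W=\tfrac14T\,\lambda^{\mu\nu}\lambda^{\alpha\beta}g_{\mu\alpha}g_{\nu\beta}+\tfrac12U\det g
\end{equation}
we have $W_{\alpha\beta}=Tg_{\alpha\mu}g_{\beta\nu}\lambda^{\mu\nu}$ and
$K^{\mu\nu}=T\lambda^{\mu\alpha}\lambda^{\nu\beta}g_{\alpha\beta}+U(\adj g)^{\mu\nu}$,
where $\adj g$ is the matrix of cofactors. Hence
\begin{equation}\label{ETU}
E^\mu=(T^2-U)\,(\adj g)^{\mu\nu}v_\nu(\lambda).
\end{equation}
The choice $U=T^2$ gives the M5-brane constraint
\begin{equation}\label{M5}
\phi_{M5}=\tfrac12G^{ab}\pi_a\pi_b
+\tfrac14T\,\lambda^{\mu\nu}\lambda^{\alpha\beta}g_{\mu\alpha}g_{\nu\beta}
+\tfrac12T^2\det g .
\end{equation}

\section{BRST charge on the unreduced phase space}

In this section we construct the charge for any constraint (\ref{phiW}) with $E^\mu\equiv0$. We begin with the spatial diffeomorphisms and the Gauss law, which already form an open algebra, and then add $\phi$.

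\subsection{Ghosts and conventions}

To $\phi$ and $\phi_\mu$ we assign odd ghosts $\eta$ and $\xi^\mu$, with momenta $b$ and $b_\mu$:
\begin{equation}
\{\eta,b'\}=-\delta,\qquad\{\xi^\mu,b'_\nu\}=-\delta^\mu_\nu\,\delta .
\end{equation}
The density weights of $\eta,b,b_\mu$ are $-1,2,1$. To the Gauss law we assign a 1-form ghost $\chi$ and a scalar ghost for ghost $\chi_0$. Their momenta are a 4-form $\rho$ and a 5-form $\tau$, of ghost numbers $-1$ and $-2$. We normalize these two pairs by
\begin{equation}
Q^A=\langle\chi\wedge dH+\chi_0\,d\rho\rangle,\qquad
\{Q^A,\rho\}=dH,\qquad\{Q^A,\tau\}=d\rho .
\end{equation}
Then $\{Q^A,Q^A\}=0$, because $d^2=0$.

The differentials $d\sigma^\mu$ anticommute with odd ghosts. A 5-form is integrated with its coefficient written on the left. The contraction $\iota=\xi^\mu\,\partial/\partial(d\sigma^\mu)$ is then an even derivation. We write $\Lie$ for the Lie derivative along $\xi$, with $\xi$ on the left. On forms $\Lie=\iota d-d\iota$, while
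$\Lie\eta=\xi^\mu\partial_\mu\eta-\partial_\mu\xi^\mu\,\eta$.

\subsection{Spatial diffeomorphisms and the Gauss law}

We introduce the 3-forms
\begin{equation}
\hat H_t=H-t\,\iota\rho+\tfrac12t^2\iota^2\tau,\qquad \hat H=\hat H_1,
\end{equation}
and the functional
\begin{equation}
\Gamma=\tfrac12\int_0^1dt\,\langle\iota\hat H_t\wedge\hat H_t\rangle .
\end{equation}
Since 6-forms vanish, $\iota A\wedge B=\iota B\wedge A$ for 3-forms with even coefficients. A variation of $H$ therefore gives
\begin{equation}\label{kappa}
\delta\Gamma=\langle\kappa\wedge\delta H\rangle,\qquad
\kappa=\iota H-\tfrac12\iota^2\rho+\tfrac16\iota^3\tau .
\end{equation}
For a variation $\delta\xi=\zeta$, put $R_t=-\rho+t\iota\tau$. Then $\delta\hat H_t=t\,\iota_\zeta R_t$ and $\partial_t\hat H_t=\iota R_t$. The vanishing of 6-forms also gives
\[
\iota\hat H_t\wedge\iota_\zeta R_t=-\iota_\zeta\iota\hat H_t\wedge R_t
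=\iota_\zeta\hat H_t\wedge\iota R_t .
\]
It follows that
\begin{equation}\label{dGamma}
\delta\Gamma=\int_0^1dt\,\partial_t\bigl\langle\tfrac12t\,\iota_\zeta\hat H_t\wedge\hat H_t\bigr\rangle
=\langle\zeta^\mu v_\mu(\hat l)\rangle,
\end{equation}
where $\hat l$ is dual to $\hat H$.

We now set
\begin{equation}
Q_\parallel=Q^A+\Gamma+
\langle\xi^\mu\Pi_ae^a_\mu+\xi^\nu\partial_\nu\xi^\mu\,b_\mu+(\Lie\eta)\,b\rangle,
\qquad s=-\{Q_\parallel,\,\cdot\,\}.
\end{equation}
The odd derivation $s$ equals $\Lie$ on $X,\Pi,\eta,b$. By (\ref{kappa}) and (\ref{dGamma}),
\begin{gather}
s\xi^\mu=\xi^\nu\partial_\nu\xi^\mu,\qquad sH=-d\kappa,\qquad s\rho=-dH,\qquad s\tau=-d\rho,\label{sH}\\
sb_\mu=\Lie b_\mu+\widetilde\phi_\mu,\qquad
\widetilde\phi_\mu=\hat\phi_\mu+2\partial_\mu\eta\,b+\eta\,\partial_\mu b,\qquad
\hat\phi_\mu=\Pi_ae^a_\mu+v_\mu(\hat l).\label{sb}
\end{gather}

Off the Gauss surface $H$ does not transform as a tensor, but $\hat H$ does. To see this, evaluate the commutators on functions and on $d\sigma^\mu$. One finds $[s,\iota]=\iota_{s\xi}$ and $[\iota,\Lie]=-2\iota_{s\xi}$, and hence
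\begin{equation}\label{conj}
e^{-\iota}(s+d)=(s+d-\Lie)\,e^{-\iota}.
\end{equation}
Apply (\ref{conj}) to $\mathbb H=\kappa+H+\rho+\tau$. By (\ref{sH}), $(s+d)\mathbb H$ has no component of form degree three or more, and $e^{-\iota}$ does not raise the degree. The 2-form part of $e^{-\iota}\mathbb H$ vanishes by (\ref{kappa}), and its 3-form part is $\hat H$. The 3-form part of (\ref{conj}) thus reads
\begin{equation}\label{sHhat}
s\hat H=\Lie\hat H .
\end{equation}

The expression $\widetilde\phi_\mu$ is a covector density built from fields on which $s=\Lie$, so $s\widetilde\phi_\mu=\Lie\widetilde\phi_\mu$. Since $\Lie^2$ is the Lie derivative along $s\xi$, we get
\begin{equation}
s^2b_\mu=\Lie^2b_\mu-\Lie(\Lie b_\mu+\widetilde\phi_\mu)+\Lie\widetilde\phi_\mu=0 .
\end{equation}
By the Jacobi identity, this says that $\{Q_\parallel,Q_\parallel\}$ does not depend on $\xi$. At $\xi=0$ it reduces to $\{Q^A,Q^A\}$. Therefore
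\begin{equation}\label{Qpar}
\{Q_\parallel,Q_\parallel\}=0 .
\end{equation}

\subsection{The Hamiltonian constraint}

We define
\begin{equation}\label{ghat}
\hat g_{\mu\nu}=g_{\mu\nu}+\partial_\mu\eta\,b_\nu+\partial_\nu\eta\,b_\mu .
\end{equation}
Let $\hat\phi$ and $\hat K^{\mu\nu}$ be obtained from (\ref{phiW}) by replacing $g$ with $\hat g$, and $l$ with $\hat l$ in both $\pi$ and $\lambda$. For nonpolynomial $W$ this means the Taylor expansion in the ghosts, which terminates. We put $Q_\perp=\langle\eta\hat\phi\rangle$.

The only conjugate pair of ghosts in $Q_\perp$ is $(\xi^\mu,b_\mu)$. Both appear undifferentiated, so their contribution to $\{Q_\perp,Q_\perp\}$ contains $\eta^2=0$. For the brackets (\ref{PB}), the differences $\hat g-g$ and $\hat l-l$ are even external parameters. The condition $E^\mu=0$ is an identity in $g$ and $\lambda$, so it holds at the shifted arguments. Equations (\ref{ff}) and (\ref{JW}) give
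\begin{equation}\label{QQ}
\{Q_\perp,Q_\perp\}=2\langle\eta\,\partial_\mu\eta\,\hat K^{\mu\nu}\hat\phi_\nu\rangle .
\end{equation}

It remains to compute $sQ_\perp$. The failure of $\partial_\mu\eta$ to transform as a tensor density is proportional to $\eta$, and is removed by the overall factor $\eta$. By (\ref{sHhat}), the Lie derivative terms in $s(\eta\hat\phi)$ therefore add up to $\partial_\mu(\xi^\mu\eta\hat\phi)$. Only the term $\widetilde\phi_\nu$ of $sb_\nu$ survives:
\begin{equation}\label{sQ}
-\{Q_\parallel,Q_\perp\}=sQ_\perp
=\langle\eta\,\partial_\mu\eta\,\hat K^{\mu\nu}\widetilde\phi_\nu\rangle
=\langle\eta\,\partial_\mu\eta\,\hat K^{\mu\nu}\hat\phi_\nu\rangle .
\end{equation}
In the last step we used $\eta^2=0$ and $\hat K^{\mu\nu}\partial_\mu\eta\,\partial_\nu\eta=0$. Adding (\ref{Qpar}), (\ref{QQ}) and twice $\{Q_\parallel,Q_\perp\}$, we obtain the first result.

\medskip\noindent\textbf{Theorem 1.} \emph{For all $G,C_3,C_6$ and every potential $W$ with $E^\mu\equiv0$, the charge}
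\begin{equation}\label{Q}
\begin{split}
Q={}&\bigl\langle\eta\,\hat\phi+\xi^\mu\Pi_a\partial_\mu X^a
+\xi^\nu\partial_\nu\xi^\mu\,b_\mu+(\Lie\eta)\,b\bigr\rangle\\
&+\tfrac12\int_0^1dt\,\langle\iota\hat H_t\wedge\hat H_t\rangle
+\langle\chi\wedge dH+\chi_0\,d\rho\rangle
\end{split}
\end{equation}
\emph{satisfies $\{Q,Q\}=0$, with no constraint or gauge condition imposed. For the M5-brane (\ref{M5}) it is polynomial in $\partial X,\Pi,H$, the ghosts and their momenta, and is defined on all singular configurations.}
\medskip

The terms of (\ref{Q}) without ghost momenta are $\langle\eta\phi+\xi^\mu\phi_\mu+\chi\wedge dH\rangle$, as required. For a fixed lapse density $w$, the BRST invariant Hamiltonian is
\begin{equation}
-\{Q,\langle wb\rangle\}
=\bigl\langle w\,[\,\hat\phi+\Lie b+\partial_\mu(\eta\hat K^{\mu\nu}b_\nu)\,]\bigr\rangle .
\end{equation}

The master action of \cite{DR} also contains the constraints $\tilde l^{i5}=0$, $i=1,\dots,4$, where $\tilde l=(P-{}^\star dB)/\sqrt2$. They are included by adding
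$\langle\theta_i\tilde l^{i5}+\theta(\partial_i\varpi^i-\rho^5)\rangle$ to $Q$. Here $\theta_i$ are new ghosts and $\theta$ is a ghost for ghost. The momentum $\varpi^i$ of $\theta_i$ and the dual $\rho^\nu$ of $\rho$ are normalized to have BRST variations $\tilde l^{i5}$ and $\partial_\mu l^{\mu\nu}$. Nilpotency is preserved, because the $\tilde l^{i5}$ commute with $l$ and with each other, and $\partial_i\tilde l^{i5}=\partial_\mu l^{\mu5}$.

\section{General Hamiltonian constraint on a 6 dimensional world volume}

We now ask which functions $\phi$ complete (\ref{phimu}) to a first class system that is defined on singular configurations. Throughout this section $dH=0$. We assume the following.

\begin{itemize}
\item[(i)] $\phi$ is a scalar density of weight two, as in the algebra of \cite{DR}. It is a smooth function of $X$, of $e,\Pi,l$ and of finitely many of their spatial derivatives, for all values of these variables.
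\item[(ii)] The matrix $G^{ab}=\partial^2\phi/\partial\Pi_a\partial\Pi_b$ has signature $(-,+,\dots,+)$. We show below that it depends only on $X$. Its inverse defines $g_{\mu\nu}$, and we call the embedding spacelike where $g_{\mu\nu}$ is positive definite.
\item[(iii)] If the fields are spacelike and solve $\phi=\phi_\mu=0$ on an open set, then $\{\langle N\phi\rangle,\langle M\phi\rangle\}=0$ for all $N,M$ supported there.
\end{itemize}

Condition (iii) is the first class property. It assumes nothing about the form of the structure functions. We will show that these conditions lead to (\ref{M5}).

\subsection{Dependence on the momenta}

Under dilatations of $\sigma$, the quantities $X,\partial_\mu,l,\Pi$ have degrees $0,1,3,5$, and $\phi$ is homogeneous of degree $10$. At fixed $X$ all variables have positive degree. Taylor's theorem at the origin then shows that $\phi$ is a polynomial in them, with coefficients smooth in $X$.

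The only term quadratic in the momenta is $\frac12G^{ab}(X)\Pi_a\Pi_b$. A term linear in the momenta contains either one $l$ and two derivatives, or five derivatives. We use the first fundamental theorem for $SL(5)$ \cite{Weyl}: invariant polynomials are sums of complete contractions, with $\epsilon$ symbols absorbing any surplus of upper or lower indices. The derivative indices are thus contracted with $l^{\mu\nu}$ in the first case, and with $\epsilon^{\mu_1\cdots\mu_5}$ in the second. No field is differentiated twice, and by the Gauss law $l$ is not differentiated at all.

The only such terms that are not ultralocal have the form $Z^{a\mu}(X,e,l)\,\partial_\mu\Pi_a$. A vector field $\xi=O(\sigma^2)$ must leave $\phi(0)$ unchanged. It changes the part linear in $\Pi$ by $Z^{a\mu}\Pi_a\partial_\mu\partial_\nu\xi^\nu$, so $Z=0$. Hence
\begin{equation}\label{gen}
\phi=\tfrac12G^{ab}\Pi_a\Pi_b+\tfrac12A_2(\Pi;e_\mu,e_\nu)\,l^{\mu\nu}
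+A_5(\Pi;e_1,\dots,e_5)+W .
\end{equation}
Here $A_k$ is a target tensor antisymmetric in its last $k$ arguments, and we identify vectors and covectors using $G$. The term $W$ is a polynomial in $e$, $l$ and their derivatives.

\subsection{Solutions with large momentum}

Take any spacelike $X$ and any closed $H$ near a point of $\Sigma$. The normal bundle is Lorentzian of rank $D-5\geq2$. Let $p$ be a nowhere vanishing null normal field, and choose another null normal field $\bar p$ with $p\cdot\bar p=1$. Let $\Pi_0$ solve the linear equations $\phi_\mu=0$. Then
\begin{equation}\label{PiR}
\Pi_R=\Pi_0+R\,p+r\,\bar p
\end{equation}
also solves them, and $\phi(\Pi_R)=\phi(\Pi_0)+Ra+r(R+\bar a)$ with functions $a,\bar a$ independent of $R$ and $r$. For a large constant $R$ we can solve $\phi=0$ for $r$ on a small ball. The solution stays bounded, with all its derivatives, as $R\to\infty$. Thus $\Pi_R/R\to p$, and (iii) has the following consequence.

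\begin{quote}
(L) If $\{\langle N\phi\rangle,\langle M\phi\rangle\}$ has degree at most $n$ in the momenta, its part of degree $n$ vanishes at $\Pi=p$.
\end{quote}

\subsection{The 3-form and the 6-form}

Brackets involving $W$ are at most linear in the momenta. The quadratic part of the bracket is therefore given by (\ref{ff}), and (L) yields
\begin{equation}\label{J2}
l^{\mu\nu}A_2(p;p,e_\nu)+A_5(p;e_1,\dots,p,\dots,e_5)
+\tfrac18\epsilon^{\mu\alpha\beta\gamma\delta}A_2(p;e_\alpha,e_\beta)A_2(p;e_\gamma,e_\delta)=0,
\end{equation}
where $p$ replaces $e_\mu$ in the second term. The value of $l$ at a point is arbitrary, so the first term vanishes separately. For $D\geq7$ the spacelike frames form a nonempty open subset of $(p^\perp)^5$. By linearity, $A_2$ satisfies the case $k=2$ of
\begin{equation}\label{null}
A_k(p;p,u_2,\dots,u_k)=0\quad\text{for all null $p$ and all $u_i\perp p$}.
\end{equation}

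For $k=2,5$ the general solution of (\ref{null}) is
\begin{equation}\label{Asol}
A_k(u;\,\cdot\,)=\iota_u\alpha+u\wedge\beta,
\end{equation}
with a unique $(k+1)$-form $\alpha$ and $(k-1)$-form $\beta$. Indeed, for the tangent space $V$ one has
$V\otimes\Lambda^kV=\Lambda^{k+1}V\oplus\Lambda^{k-1}V\oplus\mathcal T$,
where the space $\mathcal T$ of traceless tensors of hook symmetry is irreducible under the full orthogonal group \cite{Weyl}. The solutions of (\ref{null}) form an invariant subspace that contains the first two summands. It is not the whole space, since $p\wedge u_2\wedge\dots\wedge u_k$ can be nonzero. This proves (\ref{Asol}).

The 1-form in $A_2$ contributes $\Pi_ae^a_\mu\,l^{\mu\nu}\beta_\nu=\phi_\mu\,l^{\mu\nu}\beta_\nu$ to $\phi$. Because the $\phi_\mu$ generate Lie derivatives, a term $Y^\mu\phi_\mu$ with $Y^\mu(X,e,l)$ a polynomial vector density can be subtracted without affecting (i)--(iii). We do so. The 3-form in $A_2$ is reproduced by (\ref{S}) with $C_3=-\alpha$ and $C_6=0$. After redefining $A_5$ and $W$,
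\[
\phi=\tfrac12G^{ab}\pi_a\pi_b+A_5(\pi;e_1,\dots,e_5)+W .
\]
By (\ref{Sinv}), only the second term of (\ref{J2}) is now present. Thus the new $A_5$ obeys (\ref{null}) and has the form (\ref{Asol}). Its 6-form is absorbed into $\pi$ as $C_6$. Its 4-form contributes a term $Y^\mu\pi_ae^a_\mu=Y^\mu\phi_\mu-Y^\mu v_\mu(\lambda)$. We subtract $Y^\mu\phi_\mu$ and redefine $W$ once more, arriving at
\begin{equation}\label{red}
\phi=\tfrac12G^{ab}\pi_a\pi_b+W .
\end{equation}
The density $W$ contains no momenta, but it may still contain higher derivatives.

\subsection{Local Lorentz invariance of the potential}

By (\ref{Sinv}), $J^\mu(\frac12\pi^2)=0$. The functional $\langle\frac12N\pi^2\rangle$ acts on $X$ and $H$ by
\begin{equation}\label{deltan}
\delta_nX=n,\qquad\delta_nH=-d(\iota_nC_3),
\end{equation}
with $n=N\pi$ and pull-backs understood. The bracket of two constraints (\ref{red}) is therefore at most linear in the momenta, and (L) gives
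\begin{equation}
\langle N\,\delta_{Mp}W-M\,\delta_{Np}W\rangle=0 .
\end{equation}
So the differential operator $\mathcal D_p:N\mapsto\delta_{Np}W$ is formally symmetric. For a positive function $f$ the field $fp$ is again null, so $\mathcal D_p\circ f$ is symmetric too. Hence $\mathcal D_p\circ f=f\circ\mathcal D_p$, which means that $\mathcal D_p$ has order zero. The normal bundle has local frames of null fields, and we conclude that
\begin{equation}\label{star}
(\delta_nW)(0)=0\quad\text{for every normal field $n$ with $n(0)=0$}.
\end{equation}

Next we freeze the background. Call the number of derivatives acting on the factors $e$ and $l$ of a monomial its excess. Let $k$ be the largest excess occurring in $W$ in a chart of the target. Let $W_k$ be the part of excess $k$, with its coefficients evaluated at a point $x_0$ where it is nonzero. Put
\[
X=x_0+\varepsilon X',\qquad H=\varepsilon^3H',\qquad n=\varepsilon n' .
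\]
A monomial of excess $k$ scales as $\varepsilon^{10-k}$, and (\ref{deltan}) keeps its form. A field normal with respect to $G(x_0)$ is the limit of its normal projections with respect to $G(x_0+\varepsilon X')$. Letting $\varepsilon\to0$, we find that $W_k$ is a density and satisfies (\ref{star}) with constant $G$ and $C_3$.

For constant $C_3$, the form $\cH=H+C_3$ dual to $\lambda$ is closed and invariant under (\ref{deltan}). We express $W_k$ through $X$ and $\cH$, which preserves the excess, and vary $X$ at fixed $\cH$.

Let $u$ be a constant timelike vector and $u_\perp$ its normal projection, so that $u_\perp^2<0$. Let $N(0)=M(0)=0$. By (\ref{star}), the variations $\delta_NX=Nu_\perp$ and $\delta_MX=Mu_\perp$ annihilate $W_k(0)$ for every spacelike $X$. So does their commutator,
\[
[\delta_N,\delta_M]X=M\,\delta_Nu_\perp-N\,\delta_Mu_\perp .
\]
Its normal part vanishes at the origin and can be dropped, again by (\ref{star}). Varying $e_\mu\cdot u_\perp=0$ gives its tangential part:
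\begin{equation}
e_\mu\cdot[\delta_N,\delta_M]X=u_\perp^2\,(N\partial_\mu M-M\partial_\mu N).
\end{equation}

The choice $N=\sigma^\alpha$, $M=\sigma^\beta$ gives the 1-form $\sigma^\alpha d\sigma^\beta-\sigma^\beta d\sigma^\alpha$. The choice $M=fN$ gives $N^2df$, and by polarization these span all 1-forms vanishing to second order. Together they span the 1-forms $\theta$ with $\theta(0)=0$ and $\partial_{(\mu}\theta_{\nu)}(0)=0$. This space is preserved by multiplication by $u_\perp^2$ and by its inverse.

Now take any variation with $\delta X(0)=0$, and put $\theta_\mu=e_\mu\cdot\delta X$. Then $\delta g_{\mu\nu}(0)=2\partial_{(\mu}\theta_{\nu)}(0)$. Splitting $\delta X$ into normal and tangential parts, we obtain
\begin{equation}
\delta W_k(0)=0\quad\text{whenever}\quad\delta X(0)=0,\quad\delta g_{\mu\nu}(0)=0,\quad\delta\cH=0 .
\end{equation}
Taking $\delta X=O(\sigma^2)$ shows that $W_k$ contains no derivatives of $e$. Taking a Lorentz transformation about $X(0)$ shows that $W_k$ is Lorentz invariant. Both statements extend from spacelike frames to all frames, since $W_k$ is a polynomial. A polynomial Lorentz invariant of fewer than $D$ vectors is a polynomial in their scalar products \cite{Weyl}. Therefore $W_k$ is a polynomial in $g_{\mu\nu}$, $\lambda$ and the derivatives of $\lambda$.

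\subsection{Determination of the potential}

A monomial with $m$ factors $g$, $j$ factors $\lambda$ and $k$ derivatives has $2m+3j+k=10$. We list the $SL(5)$ invariants, using $\partial_\mu\lambda^{\mu\nu}=0$.

\begin{itemize}
\item $j=0$. Then $k=0$, and the invariant is $\det g$.
\item $j=1$. Five lower indices must be contracted with $\epsilon$. At most one can come from each of the $m\leq3$ metrics, and at most one from the derivatives. There is no invariant.
\item $j=2$. For $k=0$ the invariant is $\lambda^{\mu\nu}\lambda^{\alpha\beta}g_{\mu\alpha}g_{\nu\beta}$. A derivative acting on one factor must be contracted with the other, and by antisymmetry there is at most one on each. For $k>0$ this leaves only
\begin{equation}\label{cand}
g_{\nu\beta}\,\partial_\alpha\lambda^{\mu\nu}\,\partial_\mu\lambda^{\alpha\beta}.
\end{equation}
\item $j=3$. Then $m=0$ and $k=1$. The only contraction is $\lambda^{\mu\nu}\partial_\mu v_\nu(\lambda)=\partial_\mu(\lambda^{\mu\nu}v_\nu(\lambda))=0$.
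\end{itemize}

The expression (\ref{cand}) is not a density. It vanishes for $\cH=d\sigma^3\wedge d\sigma^4\wedge d\sigma^5$. The diffeomorphism $\sigma^3\to\sigma^3+\sigma^1\sigma^2$ turns this field into $\lambda^{12}=1$, $\lambda^{23}=\sigma^2$, $\lambda^{31}=\sigma^1$. For $g_{\mu\nu}(0)=\delta_{\mu\nu}$, the value of (\ref{cand}) at the origin is then $2$.

Hence $k=0$, and $W$ is ultralocal. The argument now applies at every $x_0$, and shows that $W$ has the form (\ref{WTU}) with smooth functions $T(X)$ and $U(X)$. The solutions (\ref{PiR}) exist for every spacelike frame and every value of $\lambda$. So (iii), (\ref{JW}) and (\ref{ETU}) force $U=T^2$. Conversely, Section 2 shows that (\ref{M5}) is first class. We have proved the second result.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $D\geq7$. A constraint $\phi$ satisfies (i)--(iii) if and only if}
\begin{equation}\label{final}
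\phi=\tfrac12G^{ab}\pi_a\pi_b
+\tfrac14T\,\lambda^{\mu\nu}\lambda^{\alpha\beta}g_{\mu\alpha}g_{\nu\beta}
+\tfrac12T^2\det g+Y^\mu\phi_\mu .
\end{equation}
\emph{Here $G$ is a Lorentzian metric, $T$ is a function on the target, and $\pi,\lambda$ are given by (\ref{S}) for a 3-form $C_3$ and a 6-form $C_6$. The last term has
$Y^\mu=l^{\mu\nu}\beta_\nu+\epsilon^{\mu\nu_1\cdots\nu_4}\beta_{\nu_1\cdots\nu_4}$, for a 1-form and a 4-form on the target, and only changes the basis of constraints.}
\medskip

The function $T$ is not an independent scalar coupling. Where $T\neq0$, setting $G_{ab}=|T|^{-1/3}G'_{ab}$ and multiplying $\phi$ by $|T|^{-1/3}$ replaces $T$ by $\pm1$. The positive sign is the M5-brane. The negative sign gives a negative quadratic energy to the 2-form. The case $T=0$ with vanishing forms is the tensionless limit studied in \cite{BLS}.

The usual gauge structure of the background also follows. Applying (\ref{S}) first with $(C_3,C_6)$ and then with $(C_3',C_6')$ is the same as applying it once with
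$(C_3+C_3',\,C_6+C_6'+\frac12C_3\wedge C_3')$. The substitution with $(d\Lambda_2,d\Lambda_5)$ is canonical, being the time one flow of $\langle\Lambda_2\wedge H-\Lambda_5\rangle$. Canonically equivalent constraints are therefore obtained under
\begin{equation}
C_3\to C_3+d\Lambda_2,\qquad
C_6\to C_6+d\Lambda_5+\tfrac12d\Lambda_2\wedge C_3 .
\end{equation}
The invariant field strengths are $F_4=dC_3$ and $F_7=dC_6+\frac12C_3\wedge F_4$, as in eleven dimensional supergravity. Classical closure imposes neither field equations nor a duality relation on them.

\section{The flat background}

We finally compare with \cite{DR}. Poincar\'e invariance of (\ref{final}) makes $G$ flat and $T$ constant, and removes all the forms. The value $T=2$ gives the constraint of that paper.

To expand the charge, restrict to $dH=0$ and $\rho=\tau=0$. Where $g$ is invertible, put $x=g^{\mu\nu}\partial_\mu\eta\,b_\nu$ and $h=\hat g-g$. The odd covectors $\partial_\mu\eta$ and $b_\mu$ each have zero square, so $\operatorname{tr}(g^{-1}h)^n=-2(-x)^n$. Since $x^6=0$,
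\begin{equation}
2\det\hat g=\frac{2\det g}{(1-x)^2}
=\det g\,\bigl(2+4x+6x^2+8x^3+10x^4+12x^5\bigr).
\end{equation}
Up to the sign conventions for the ghosts, the coefficients $8,10,12$ are the ones found in \cite{DR} by successive corrections. The left side shows directly that no inverse metric is needed.

Even in this background, the existence of a polynomial charge does not follow from the general existence theorem \cite{HT}, which requires regular constraints. Every monomial of $\phi$ and $\phi_\mu$ is at least quadratic in $e,\Pi,l$. Their $6\binom{10}{5}=1512$ derivatives of order at most five therefore lie in the ideal generated by the derivatives of $e,\Pi,l$ of order at most two. For $D=11$ this proper ideal has at most $605+231+210=1046$ generators. By Krull's height theorem, the constraints and their derivatives do not even form a regular sequence. This is why Theorem 1 was proved by direct computation.

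\section{Conclusions}

We obtained the BRST charge of the bosonic M5-brane in a general background, on the unreduced phase space. The higher structure functions of the Hamiltonian constraint are summed by the two substitutions $g\to\hat g$ and $H\to\hat H$. Nilpotency uses only covariance and the closure condition, so the formula also covers the nonpolynomial theories, including the five brane with a cosmological term of \cite{DR}.

We also showed that admitting singular configurations determines the theory. A local first class constraint of weight two with a Lorentzian kinetic term, if smooth on those configurations, is the M5-brane constraint coupled to a metric, a 3-form and a 6-form. The smoothness assumption cannot be dropped, as the nonpolynomial solutions show. In particular, a higher derivative correction within these hypotheses is impossible: it must be singular on some configurations, or change the phase space, or change the weight of the constraint.

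We have not computed the BRST cohomology at singular configurations, where the constraints are irregular. The supersymmetric extension and the nilpotency of an operator version of (\ref{Q}) are also left open.

\appendix
\section{Appendix}

We first derive (\ref{ff}), allowing $f$ to depend on external functions of $\sigma$. One has
\[
\frac{\delta\langle Nf\rangle}{\delta\Pi_a}=Nf^a,\qquad
\frac{\delta\langle Nf\rangle}{\delta X^a}=N\frac{\partial f}{\partial X^a}-\partial_\mu(Nf^\mu_a).
\]
In the $X,\Pi$ bracket the terms proportional to $NM$ cancel, leaving
$\langle(N\partial_\mu M-\partial_\mu N\,M)f^af^\mu_a\rangle$.
For 2-forms define the symmetric product
$(\omega\times\theta)^\mu=\frac14\epsilon^{\mu\alpha\beta\gamma\delta}\omega_{\alpha\beta}\theta_{\gamma\delta}$,
and write $f_l$ for $f_{\alpha\beta}$. The $l,l$ bracket is
\[
\bigl\langle N\partial_\mu M\,(f_l\times f_l)^\mu+\tfrac12NM\,\partial_\mu(f_l\times f_l)^\mu\bigr\rangle
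=\tfrac12\bigl\langle(N\partial_\mu M-\partial_\mu N\,M)(f_l\times f_l)^\mu\bigr\rangle .
\]
The sum of the two contributions is (\ref{ff}).

We now verify (\ref{Sinv}). From $\frac14\epsilon_{\mu\alpha\beta\gamma\delta}c^{\gamma\delta}=\frac12C_{\mu\alpha\beta}$ we get
\[
v_\mu(l+c)-v_\mu(l)=\tfrac12C_{\mu\alpha\beta}\bigl(l^{\alpha\beta}+\tfrac12c^{\alpha\beta}\bigr).
\]
This cancels the $C_3$ term of $\pi_ae^a_\mu$. The $C_6$ term vanishes because it has six antisymmetric indices on $\Sigma$. Thus $\phi_\mu\circ S=\phi_\mu$.

Let $F=f\circ S$. Put $u^a=f^a$ and $\omega_{\alpha\beta}=f_{\alpha\beta}$, both evaluated at $(\pi,\lambda)$, and $\theta_{\alpha\beta}=u^aC_{a\alpha\beta}$. Then
\[
F^a=u^a,\qquad F_{\alpha\beta}=\omega_{\alpha\beta}-\theta_{\alpha\beta},\qquad
u^a\frac{\partial c^{\alpha\beta}}{\partial e^a_\mu}
=\tfrac12\epsilon^{\mu\alpha\beta\gamma\delta}\theta_{\gamma\delta}.
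\]
In $u^aF^\mu_a$, every term in which $u$ is inserted twice into the same form vanishes. What remains is
\[
u^aF^\mu_a=u^af^\mu_a+(\omega\times\theta)^\mu-\tfrac12(\theta\times\theta)^\mu .
\]
Adding $\frac12\bigl((\omega-\theta)\times(\omega-\theta)\bigr)^\mu$ gives
$J^\mu(F)=u^af^\mu_a+\frac12(\omega\times\omega)^\mu=J^\mu(f)\circ S$.
No derivative with respect to $X$ enters, so the background forms need not be constant.

\end{document}
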